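\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\m{\mathfrak m}
\def\cO{\mathcal O}\def\cF{\mathcal F}\def\cK{\mathcal K}
\def\cH{\mathcal H}\def\cN{\mathcal N}
\def\sC{\mathsf C}\def\sF{\mathsf F}\def\sV{\mathsf V}
\def\up{\underline p}\def\dd{\mathrm d}
\def\nis{\mathrm{Nis}}\def\pab{\pi_1^{\mathrm{ab}}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title{Class field theory with modulus from curves and coherent duality}
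\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reciprocity theorems of Kerz and Zhao which
assumes neither Kato's conjecture nor any wildly ramified duality theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Class field theory on a regular scheme $X$ recovers abelian coverings from the
Milnor $K$-groups of the fields attached to chains of points. An effective
divisor $D$ bounds the ramification. It determines a group $\pab(X,D)$ and an
idele class group, and the problem is to compare the two.

Let $k$ be a finite field of characteristic $p$ and let $A$ be a power series
ring over $k$. Let $X$ be a connected regular scheme of dimension $d\ge1$,
proper over $A$, with reduced closed fibre $Z$. Following Kerz and Zhao
\cite{KZ}, we consider three situations.
\begin{itemize}
\item[(i)] $A=k$, so that $X=Z$ is a smooth proper variety. This case goes back
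to Kato and Saito \cite{KS}.
\item[(ii)] $X=\Spec A$ and $Z$ is the closed point. Earlier results are due to
Saito \cite{Sa2} for $d=2$ and to Sato \cite{Sato} away from $p$.
\item[(iii)] $A=k[[t]]$ and $Z\subset D$. Either $X$ is smooth over $A$, or $X$
is flat and projective over $A$ and $Z$ has simple normal crossings. Earlier
results are due to Bloch and Saito \cite{Sa1} for $d=2$ and to Forr\'e
\cite{Fo} away from $p$.
\end{itemize}
We write $C(X,D;Z)$ for the idele class group of \cite{KZ} in each situation,
and $\Delta_Z$ for the dual complex of $Z$.

\begin{main}
For every $n\ge1$ there is a canonical exact sequence
\[
H_2(\Delta_Z,\Z/n)\to C(X,D;Z)/n\xrightarrow{\ \rho\ }\pab(X,D)/n
\to H_1(\Delta_Z,\Z/n)\to0 .
\]
In particular $\rho$ is an isomorphism in (i), in (ii), and in (iii) for $X$
smooth over $A$. In (i) it sends a closed point of $X\setminus D$ to its
Frobenius element.
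\end{main}

This is the theorem of \cite{KZ}, except that we do not require $D$ to have
normal crossings. The proof in \cite{KZ} rests on Kato's conjecture in low
degrees \cite{JS,KeS}, on Sato's local theorem \cite{Sato}, on the structure of
relative Milnor $K$-sheaves and de Rham--Witt sheaves, and on one ramified
duality theorem for each situation \cite{JSZ,KZ,Zh}. Later work has extended the
duality theory. Gupta and Krishna \cite{GK} treat arbitrary divisors on smooth
projective varieties; see also \cite{KM,RR}. L\"uders \cite{Lu} gives a short
proof for unramified coverings of degree prime to $p$ of a variety with good
reduction over a local field, taking Kato's conjecture as given.

We keep the three steps of \cite{KZ}. Each is carried out once for all three
situations, and none of the results just listed is used.

\smallskip
{\em Step 1}: The class group is a Nisnevich cohomology group. We follow the
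induction of Kerz \cite{Ke}. The modulus enters through one lemma on discrete
valuation rings.

\smallskip
{\em Step 2}: We pass to the \'etale topology by the Leray spectral sequence.
Its top row is the cohomology of a sheaf whose stalks vanish away from the
generic point. That row therefore does not depend on $D$, and it is the Kato
homology of $Z$. For smooth $Z$, the vanishing of this homology in degree two
says that a class in $H^2(Z,\text{closed points})$ is zero if it is zero on all
curves. We prove this by the method that Wiesend devised for coverings
\cite{Wi,KSch,Dr}, without weights or resolution of singularities. We are not
aware of an earlier use of his method in degree two.

\smallskip
{\em Step 3}: Duality is needed only for forms of top degree. There it follows
from Serre--Grothendieck duality for line bundles and the five lemma.

\smallskip
What we quote is general theory in which no modulus appears. It consists of the
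norm residue theorem, Gersten resolutions, basic properties of the de
Rham--Witt complex, duality for constructible and for coherent sheaves, and
three facts on points and curves (Proposition~\ref{curves}).

\section{Ideles and coefficient sheaves}

Put $U=X\setminus D$, with inclusion $j$. It suffices to treat a prime power
$n$, and we put $\Lambda=\Z/n$. Let $\Lambda(r)=\mu_n^{\otimes r}$ if
$n=\ell^m$ with $\ell\ne p$, and $\Lambda(r)=W_m\Omega^r_{\log}[-r]$ if $n=p^m$.
Cohomology is \'etale unless marked otherwise, $\epsilon$ is the map from the
\'etale to the Nisnevich site, and $M^\vee=\mathrm{Hom}(M,\Q/\Z)$.

For a point $x$ of a scheme $Y$ put $Y_x=\Spec\cO^h_{Y,x}$ and
$Y_x'=Y_x\setminus\{x\}$. A \emph{localization} of $X$ is a scheme obtained by
applying these two operations finitely often; $X$ itself is included. The
pullbacks of $D$, $U$ and of all sheaves keep their names. We write $Y^c$ for
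the set of points of codimension $c$, and $d(x)=d-c$ for $x\in Y^c$. The sheaf
$\Omega^1_X$ is locally free of rank $d$, and
\begin{equation}\label{cd}
\mathrm{cd}_\ell\,k(x)\le d(x)+1,\qquad \mathrm{cd}_p\,k(x)\le1 .
\end{equation}
In (ii) the first bound is due to Gabber \cite{ILO}.

\subsection{Higher ideles}
We recall the definitions of \cite{Ke,KZ}. For a discrete valuation field $L$
with valuation ideal $\m$ and for $i\ge1$, let $K_r(L,i)\subset K_r^M(L)$ be
generated by $\{1+\m^i,L^\times,\dots,L^\times\}$. A \emph{chain}
$P=(p_0,\dots,p_s)$ is a sequence of points, each a specialization of the next.
Henselize at $p_0$, then at the points above $p_1$, and so on. The product of
the final residue fields is $k(P)$, and we put $K(P)=K^M_{d(p_s)}(k(P))$. We call
$P$ a \emph{Parshin chain} if $p_0$ is closed and $d(p_i)=d(p_0)+i$.

\begin{definition}\label{ideles}
Let $Y$ be $X$ or a punctured localization of positive dimension. The group
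$C(Y,D)$ is the direct sum of the $K(P)$, over the Parshin chains with
$p_0,\dots,p_{s-1}\in D$ and $p_s\in U$, modulo the following relations.
\begin{itemize}
\item[(M)] If $p_s$ is the generic point, we kill $K_d(k(P),i)$, where $i$ is the
multiplicity of $D$ at $p_{s-1}$.
\item[(Q)] Let $s\ge1$ and let $Q=(p_0,\dots,p_{s-2},p_s)$ be a Parshin chain
with one entry removed, where $p_0,\dots,p_{s-2}\in D$ and $p_s\in U$. For
$\alpha\in K(Q)$ we kill a sum over all choices of $p_{s-1}$. Its terms are the
image of $\alpha$ in $K(p_0,\dots,p_s)$ if $p_{s-1}\in D$, and the residue of
$\alpha$ in $K(p_0,\dots,p_{s-1})$ if $p_{s-1}\in U$.
\end{itemize}
Omitting the relations (Q) with $s=1$ gives a group $C^\circ(Y,D)$.

In (i) put $C(X,D;Z)=C(X,D)$. In (ii) put $C(X,D;Z)=C(X\setminus Z,D)$; for
$d=1$ this means $k(X)^\times$ modulo the units congruent to $1$ along $D$. In
(iii), $C(X,D;Z)$ is the quotient of $C^\circ(X,D)$ by the groups $K_2^M(k(z))$,
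$z\in U^{d-2}$. These are mapped by the rule in (Q), summed over the Parshin
chains $(p_0,p_1,z)$ with $p_1\notin Z$.
\end{definition}

\subsection{Gersten resolutions}
Put $\cK_r=R^r\epsilon_*\Lambda(r)$ and $\cH=R^{d+1}\epsilon_*\Lambda(d)$. For
$T$ of finite type over $k$, the Kato homology $KH_a(T)$ is the homology of the
complex of \cite{Ka2}, whose term of degree $a$ is the sum of the groups
$H^{a+1}(k(x),\Lambda(a))$ over the points $x$ of dimension $a$.

\begin{theorem}[\cite{BK,Vo}; \cite{BO,GS,Pa,Sh}]\label{gersten}
For a field $L\supset k$ the symbol map $K_r^M(L)/n\to H^r(L,\Lambda(r))$ is
bijective. On a localization $Y$ of $X$, the sheaves $\cK_r$ and $\cH$ have
acyclic resolutions whose terms of degree $c$ are
\[
\bigoplus_{x\in Y^c}i_{x*}K^M_{r-c}(k(x))/n\qquad\text{and}\qquad
\bigoplus_{x\in Y^c}i_{x*}H^{d-c+1}(k(x),\Lambda(d-c)).
\]
Up to sign the differentials are the residue maps. In particular
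$H^{d-a}_Z(X_\nis,\cH)=KH_a(Z)$.
\end{theorem}

We also use the Nisnevich dimension bounds \cite[\S1.2]{KS}. For any sheaf,
$H^q_x=0$ if $q>\mathrm{codim}\,x$. If a sheaf on $X_\nis$ has zero stalks in
codimension $<c$, then $H^q_Z=0$ for $q>d-c$.

\subsection{Forms of top degree}
In this subsection $n=p^m$. Put $\omega_m=W_m\Omega^d$ and
$\nu=W_m\Omega^d_{\log}$. For an effective divisor $E$ with local equation $\pi$
put $W_m\cO(E)=[\pi]^{-1}W_m\cO$ and $\omega_m(-E)=[\pi]\,\omega_m$. Let
$\up\colon\omega_{m-1}\to\omega_m$ be the map which lifts a form and multiplies
it by $p$. Since $\Omega^{d+1}=0$, the sequence
\begin{equation}\label{W}
0\to\omega_1(-E)\xrightarrow{\up^{m-1}}\omega_m(-E)\xrightarrow{\ \sF\ }
\omega_{m-1}(-pE)\to0
\end{equation}
is exact \cite[I.3]{Il}; for the passage to regular schemes see \cite[\S2]{Sh}.
Hence a rational form lies in $\omega_m(-E)$ if it does so in codimension one,
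and $\up^{m-1}\eta$ is regular only if $\eta$ is.

By \eqref{W} the restriction $\omega_{m+1}\to\omega_m$ factors uniquely as
$\sC\sF$. The resulting endomorphism $\sC$ of $\omega_m$ is the Cartier operator
of \cite{Ka1}. It commutes with $\sF$ and $\up$, and it fixes $\nu$. If $\sigma$
is the Frobenius endomorphism of $W_m\cO$, then
\begin{equation}\label{C}
\sC(\sigma(a)\eta)=a\,\sC\eta,\qquad \sV=\up\,\sC .
\end{equation}
All of this is checked by composing with $\sF$. The equality $\nu=\ker(1-\sC)$
is classical for $m=1$ \cite[\S2]{Sh}, and follows for all $m$ from \eqref{W}.
Put $\cN_E=\nu\cap\omega_m(-pE)$.

\begin{lemma}\label{cartier}
The sequence of \'etale sheaves
$0\to\cN_E\to\omega_m(-pE)\xrightarrow{1-\sC}\omega_m(-E)\to0$ is exact. The
stalks of $R^1\epsilon_*\cN_E$ vanish at all non-generic points.
\end{lemma}

\begin{proof}
We show that $1-\sC$ is onto over strict henselizations, and over henselizations
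at non-generic points. By \eqref{W} we may take $m=1$. Let
$\eta=\dd t_1\cdots\dd t_d$ generate $\omega_1$ and put $t=t_1\cdots t_d$. Then
\[
(1-\sC)(\pi^pb^pt^{p-1}\eta)=\big((\pi t)^{p-1}b^p-b\big)\,\pi\eta .
\]
The equation $(\pi t)^{p-1}b^p-b=c$ defines an \'etale cover. At a non-generic
point we can take $t_1$ in the maximal ideal, and then Hensel's lemma solves it.
\end{proof}

The next lemma is a form of the orthogonality between unit groups and the
filtration of Brylinski and Kato \cite{Br,Ka3}. For $m=1$ it is essentially due
to Kato, cf.\ \cite[\S1.2]{JSZ}. The symbols in the proof are modelled on
Parshin's generators for higher local fields.

\begin{lemma}\label{dvr}
Let $R$ be a henselian discrete valuation ring of characteristic $p$, free of
rank $p^d$ over $R^p$, with fraction field $L$ and valuation $v$. Let $i\ge1$. An
element $\xi\in\nu(L)=K_d^M(L)/p^m$ comes from $K_d(L,i)$ if and only if
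\begin{equation}\label{test}
\sV^{m-1-e}[b]\cdot\xi\in\omega_m(R)\quad
\text{for all $0\le e<m$ and $b\in L^\times$ with $p^ev(b)>-i$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_{d-1}$ lift a $p$-basis of the residue field, let $t_d$ be a
uniformizer, and put $\theta=\dlog t_1\cdots\dlog t_d\in\omega_1(L)$.

\emph{Necessity.} Logarithmic forms can be moved inside $\sV$, so we may assume
$e=m-1$. The formula $\sV^s[ct_d]\dlog[t_d]=\sV^s([c]\,\dd[t_d])$ shows that
$W_m(\m)$ multiplies logarithmic forms on $L$ into regular forms. Let
$\xi=\dlog[u]\cdot\lambda$ with $u\in1+\m^i$ and $\lambda$ logarithmic. As
$[u]-1\in W_m(\m^i)$, the element $w=[b]([u]-1)$ lies in $W_m(\m)$. Hence
$[u][b]\,\xi=\dd(w\lambda)-w\dlog[b]\,\lambda$ is regular.

\emph{Sufficiency for $m=1$.} Here \eqref{test} says that $\xi=a\theta$ with
$a\in\m^i$. We have $\m^i=\bigoplus_\alpha(\m^i\cap R^pt^\alpha)$, where
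$\alpha\in\{0,\dots,p-1\}^d$. Let $M$ be the sum of the terms with
$\alpha\ne0$, with projection $\mathrm{pr}$, and consider
\[
\phi\colon M\to M,\qquad
\phi(y)=\mathrm{pr}\sum_{\alpha\ne0}\frac{y_\alpha}{1+y_\alpha}.
\]
In a basis of $M$ over $R^p$ this map is given by rational functions with unit
denominators $1+y_\alpha^p$. For $z\neq0$ we have
$v(\phi(y+z)-\phi(y)-z)>v(z)$. So $\phi$ has dense image and everywhere
invertible Jacobian, and it is onto by Hensel's lemma.

Choose $y$ with $\phi(y)=\mathrm{pr}(a)$. For each $\alpha\neq0$ pick $h$ with
$\alpha_h\ne0$. Replacing $t_h$ by $1+y_\alpha$ in $\theta$ gives
$\alpha_hy_\alpha(1+y_\alpha)^{-1}\theta$, so this form comes from $K_d(L,i)$.
After subtracting multiples of these forms we have $\xi=c^p\theta$ with
$c\in\m$. Now $\sC\xi=\xi$ gives $c=c^p$, so $c=0$.

\emph{Sufficiency in general.} Suppose that $\xi=p^e\xi'$ satisfies
\eqref{test}, with $0\le e<m$. Let $a\theta$ be the image of $\xi'$ in
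$\omega_1(L)$. If $p^ev(a)<i$, we may take $b=1/a$. Then
$\sV^{m-1-e}[b]\cdot\xi=\up^{m-1}\theta$, which is not regular. Thus
$v(a)\ge i'=\lceil i/p^e\rceil$, and the case $m=1$ gives
$\xi'\in K_d(L,i')+p\,\nu(L)$. Since $p^eK_d(L,i')\subset K_d(L,i)$, we can
subtract an element of $K_d(L,i)$ from $\xi$ to make it divisible by $p^{e+1}$.
This preserves \eqref{test}, and after $m$ steps we reach $0$.
\end{proof}

\subsection{Coefficients with modulus}
\begin{definition}[\cite{JSZ,KZ}]
For $n=p^m$, let $\nu_D\subset j_*\nu$ be generated \'etale locally by the forms
$\dlog\{u,x_2,\dots,x_d\}$ with $u\in\ker(\cO_X^\times\to\cO_D^\times)$ and
$x_h\in j_*\cO_U^\times$, and put $\Lambda(d)_D=\nu_D[-d]$. For $n=\ell^m$ put
$\Lambda(d)_D=j_!\Lambda(d)$. In both cases put $\cF=R^d\epsilon_*\Lambda(d)_D$.
\end{definition}

\begin{corollary}\label{F}
\begin{itemize}
\item[(a)] $\cF$ is a subsheaf of $\cK_d$, equal to it on $U$. It contains
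$\{u\}\cdot\cK_{d-1}$ for every unit $u$ congruent to $1$ along $D$.
\item[(b)] Let $R$ be the henselization of a localization of $X$ at a point of
codimension one where $D$ has multiplicity $i\ge1$, and let $L$ be its fraction
field. Then $\cF(R)$ is the image of $K_d(L,i)$ in $K_d^M(L)/n$.
\item[(c)] Let $n=p^m$ and $E'=p^mE+E_{\mathrm{red}}$. Then
$\nu_{E'}\subset\cN_E$, with equality in codimension $\le1$.
\end{itemize}
\end{corollary}

\begin{proof}
For $n=\ell^m$ we have $\cF=j_!\cK_d$, and principal units of henselian rings
are $n$-th powers. This gives (a) and (b).

Let $n=p^m$. Lemma~\ref{dvr} with $b=1$ shows that sections of $\nu_D$ are
regular in codimension one. Hence $\nu_D\subset\nu$, and (a) follows. Condition
\eqref{test} descends from the strict henselization to $R$, which gives (b). For
$i=p^mr+1$ the Witt vectors in \eqref{test} generate $[t_d]^{-pr}W_m(R)$, which
gives (c).
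\end{proof}

\section{Idele class groups and cohomology}

\subsection{The Nisnevich topology}
All cohomology in this subsection is Nisnevich cohomology. For a localization
$Y$ and $x\in Y^c$ put $B_x=H^c_x(Y,\cF)$. The coniveau spectral sequence gives
a complex
\[
\cdots\to\bigoplus_{y\in Y^{c-1}}B_y\xrightarrow{\ \partial\ }
\bigoplus_{x\in Y^c}B_x\to\cdots .
\]
By the dimension bounds its last cokernel is $H^{\dim Y}(Y,\cF)$. Keeping only
the points of $Z$ gives $H^d_Z(X,\cF)$ in the same way. On $U$ this is the
Gersten complex, so $B_x=K^M_{d(x)}(k(x))/n$ for $x\in U$. The following lemma
goes back to \cite{KS} and \cite{Ke}.

\begin{lemma}\label{move}
For $c\ge1$ the map
$\bigoplus_{y\in U^{c-1}}B_y\to\bigoplus_{x\in Y^c\cap D}B_x$ is onto.
Consequently the groups $\partial B_x$ with $x\in U^c$ generate
$\partial\big(\bigoplus_{x\in Y^c}B_x\big)$.
\end{lemma}

\begin{proof}
The second assertion follows from the first because $\partial^2=0$, and it is
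trivial for $c=0$. We use induction on $c$. Let $x\in Y^c\cap D$ and write
$Y_x=\Spec R$. As $H^c(Y_x,\cF)=0$, the group $B_x$ is generated by the
$\partial B_y$ with $y\in Y_x^{c-1}$. By induction the points $y\in U$ suffice.

Fix such a $y$ and put $r=d(y)$. The field $L=k(y)$ is a henselian discrete
valuation field. We claim that $B_y\to B_x$ kills $K_r(L,N)$ for large $N$.

Let $\pi\in R$ define $D$ and let $u_1,\dots,u_r\in1+\pi R$. By
Corollary~\ref{F}(a), multiplication by $\{u_1,\dots,u_r\}$ maps $\cK_{c-1}$ to
$\cF$. Apply it to the class of the curve $\bar y=\{x,y\}$ in
$H^{c-1}_{\bar y}(Y_x,\cK_{c-1})=\Lambda$. We find that the symbol
$\{u_1(y),\dots,u_r(y)\}\in B_y$ lifts to $H^{c-1}_{\bar y}(Y_x,\cF)$, so it dies
in $B_x$. The normalization of $R/y$ is finite, so the image of $\pi R$ in $L$
contains some power $\m^h$ of the valuation ideal. Thus all symbols with entries
in $1+\m^h$ die. The Steinberg relation for $(1-a)/(1-ab)$ gives the familiar
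identity
\[
\{1-ab,a\}=\Big\{\frac{1-a}{1-ab},\frac{1-b}{1-ab}\Big\}.
\]
The elements $a$ of valuation $h$ or $h+1$ generate $L^\times$. Hence
$\{1+\m^{2h+1},L^\times\}$ lies in the group generated by $\{1+\m^h,1+\m^h\}$,
for every $h\geq1$. Applying this $r-1$ times proves the claim.

Now let $y\in U^{c-1}$ be a point of $Y$ itself. It specializes to finitely many
$x\in Y^c\cap D$, and each map $B_y\to B_x$ factors through $K(x,y)/n$. The
factors of the rings $k(x,y)$ are the henselizations of $k(y)$ at distinct
discrete valuations. By weak approximation, $K_r^M(k(y))$ maps onto
$\bigoplus_xK(x,y)/K_r(k(x,y),N)$. Together with the claim and the first
paragraph, this proves the lemma.
\end{proof}

\begin{theorem}\label{nis}
There is a canonical isomorphism $C(X,D;Z)/n\cong H^d_Z(X_\nis,\cF)$.
\end{theorem}

\begin{proof}
Let $Y$ be as in Definition~\ref{ideles}, of dimension $e$. We show by induction
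on $e$ that the iterated boundary maps induce isomorphisms
\[
C^\circ(Y,D)/n\cong\bigoplus_{x\in Y^e}B_x,\qquad C(Y,D)/n\cong H^e(Y,\cF).
\]
Sort the generators and relations of $C^\circ(Y,D)/n$ by their first point
$x=p_0$. If $x\in U$, the summand is $K^M_{d(x)}(k(x))/n=B_x$. If $x\in D$ and
$e=1$, it is $B_x$ by Corollary~\ref{F}(b). If $x\in D$ and $e\ge2$, deleting
$x$ from the chains identifies it with $C(Y_x',D)/n$, which is
$H^{e-1}(Y_x',\cF)=B_x$ by induction. This gives the first isomorphism. The
relations (Q) with $s=1$ are the $\partial B_y$ with $y\in U^{e-1}$, so
Lemma~\ref{move} gives the second. This settles (i) and (ii).

In (iii), the relations attached to $z\in U^{d-2}$ are the image of $B_z$ under
two boundary maps, passing through the points $y\notin Z$. Since $\partial^2=0$,
we may pass through the points $y\in Z$ instead. These lie in $D$, so by
Lemma~\ref{move} the $B_z$ together map onto
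$\bigoplus_{y\in X^{d-1}\cap Z}B_y$. The quotient is therefore $H^d_Z(X,\cF)$.
\end{proof}

\subsection{Change of topology}
\begin{theorem}\label{leray}
We have $H^{2d+1}_Z(X,\Lambda(d))\cong KH_0(Z)$, and there is an exact sequence
\[
KH_2(Z)\to H^d_Z(X_\nis,\cF)\to H^{2d}_Z(X,\Lambda(d)_D)\to KH_1(Z)\to0 .
\]
\end{theorem}

\begin{proof}
The stalks of $R^q\epsilon_*\Lambda(d)_D$ are Galois cohomology groups of residue
fields. By \eqref{cd} they vanish for $q>d+1$. We claim that for $q=d+1$ they
vanish at every non-generic point $x$. For $n=\ell^m$ this is again \eqref{cd}.
For $n=p^m$ and $x\notin D$ it is Lemma~\ref{cartier} with $E=0$.

Let $n=p^m$ and $x\in D$. Let $G$ be the Galois group of $k(x)$, let $R$ be the
strict henselization at $x$, and let $\pi$ define $D$. For open $H\subset G$,
both $R^\times$ and $(R/\pi)^\times$ have the same higher $H$-cohomology as the
multiplicative group of the residue field \cite[III.3.11]{Mi1}. The map between
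their invariants is onto. So $1+\pi R$ has no higher $H$-cohomology. As it has no
$p$-torsion, $H^1(H,(1+\pi R)/p^m)=0$. By definition the stalk $\nu_D(R)$ is a
quotient of a direct sum of modules $\mathrm{Ind}_H^G\,(1+\pi R)/p^m$, one for
each tuple $(x_2,\dots,x_d)$, with $H$ its stabilizer. The functor $H^1(G,-)$ is
right exact on $p$-primary torsion modules, and the claim follows.

The claim also holds for the zero divisor. Hence
$R^{d+1}\epsilon_*\Lambda(d)_D\to\cH$ is bijective on all stalks. In the spectral
sequence
\[
E_2^{a,q}=H^a_Z(X_\nis,R^q\epsilon_*\Lambda(d)_D)\Longrightarrow
H^{a+q}_Z(X,\Lambda(d)_D)
\]
the terms with $a>d$ or $q>d+1$ vanish, and $E_2^{d-a,d+1}=KH_a(Z)$ by
Theorem~\ref{gersten}. Both assertions follow.
\end{proof}

\section{Kato homology in low degrees}

In this section varieties are separated and of finite type over $k$, and
cohomology has coefficients in $\Lambda$. We make no distinction between $\ell$
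and $p$.

\subsection{Cohomology relative to the closed points}
For a variety $T$, let $T_0$ be the disjoint union of the spectra of the residue
fields at its closed points.

\begin{proposition}\label{curves}
Let $T$ be smooth and connected, and let $T^\circ\subset T$ be open and dense.
\begin{itemize}
\item[(a)] (Chebotarev density.) The map $H^1(T)\to H^1(T_0)$ is injective.
\item[(b)] (Hilbert irreducibility, \cite[Theorem 2.15]{Dr}.) Suppose given a
connected Galois covering of $T^\circ$ and a finite set $\Sigma\subset T_0$.
Then there is a smooth connected curve $\Gamma\to T$ meeting $T^\circ$, such that
$\Sigma\to T$ lifts to $\Gamma$ and the pullback of the covering is connected.
\item[(c)] (\cite[Proposition 2.3]{KSch}.) An \'etale covering of $T^\circ$
extends to $T$ if it extends over the normalization of every curve in $T$ that
meets $T^\circ$.
\end{itemize}
\end{proposition}

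Let $H^q(T,T_0)$ be the cohomology of the fibre of $R\Gamma(T)\to R\Gamma(T_0)$.
It is contravariant in $T$ and vanishes if $\dim T=0$. If $T$ is smooth and
connected, (a) gives
\begin{equation}\label{low}
H^0(T,T_0)=0,\qquad H^1(T,T_0)=\Lambda^{T_0}/\Lambda,
\end{equation}
and an exact sequence
\[
0\to H^1(T)\to H^1(T_0)\to H^2(T,T_0)\to H^2(T).
\]
We write $\bar\beta\in H^2(T)$ for the image of $\beta\in H^2(T,T_0)$.

\begin{theorem}\label{wiesend}
Let $Y$ be smooth, proper and connected. If $\beta\in H^2(Y,Y_0)$ vanishes in
$H^2(\Gamma,\Gamma_0)$ for every integral closed curve $\Gamma\subset Y$, then
$\beta=0$.
\end{theorem}

\begin{proof}
Note that $\beta$ vanishes on every integral curve mapping to $Y$. The three
stages below are those of Wiesend.

\emph{Trivialization.} Let $K/k$ be a finitely generated field with a map
$\Spec K\to Y$. We claim that, after a finite extension of $K$, the class $\beta$
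vanishes on some smooth model $T\to Y$ of $K$. We use induction on the
transcendence degree, the case of degree zero being trivial.

After a finite extension, $K$ is the function field of a smooth proper
geometrically connected curve with a rational point over a subfield $K_1$. This
curve maps to $Y$ because $Y$ is proper. Spread it out to a smooth proper family
$f\colon T\to S$ with a section $s$ and a map $T\to Y$, where $S$ is a smooth
model of $K_1$. We are free to shrink $S$ and to replace $K_1$ by a finite
extension. So we may assume that $R^1f_*\Lambda$ is constant and, by induction,
that $s^*\beta=0$.

The class $\bar\beta$ vanishes on the closed fibres, hence in
$H^0(S,R^2f_*\Lambda)$. Its component in $H^1(S,R^1f_*\Lambda)$ dies after a
further extension of $K_1$. Then $\bar\beta$ comes from $S$, and it is zero
because $s^*\bar\beta=0$. So $\beta$ comes from some $\varphi\in H^1(T_0)$.
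Subtracting an element of $H^1(S)$, we may assume $s^*\varphi=0$.

Consider the finite group
\[
N=\ker\big(s^*\colon H^1(T)\to H^1(S)\big)=H^0(S,R^1f_*\Lambda).
\]
On each closed fibre, $\varphi$ comes from a class in $H^1$ of that fibre which
is killed by $s^*$. As $R^1f_*\Lambda$ is constant, this class is the restriction
of an element of $N$. A connected \'etale covering of $T$ which kills $N$
therefore kills $\varphi$. This proves the claim.

\emph{Descent.} Apply the claim to $K=k(Y)$. Finite universal homeomorphisms do
not change $H^2(T,T_0)$, so the extension may be taken to be Galois. Thus $\beta$
dies on a connected Galois covering $T\to Y^\circ$ of a dense open subset, with
group $G$. By \eqref{low} and the Hochschild--Serre spectral sequence,
\[
\beta|_{Y^\circ}\in\ker\big(H^2(Y^\circ,Y^\circ_0)\to H^2(T,T_0)\big)
=H^1(G,\Lambda^{T_0}/\Lambda)
=\varprojlim_\Sigma H^1(G,\Lambda^{T_\Sigma}/\Lambda).
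\]
Here $\Sigma$ runs over the nonempty finite subsets of $Y^\circ_0$, with
preimages $T_\Sigma$. The last equality holds because the modules on the right
are finite.

Given $\Sigma$, choose $\Sigma\to\Gamma\to Y^\circ$ as in
Proposition~\ref{curves}(b), so that $\Gamma'=\Gamma\times_{Y^\circ}T$ is
connected. The same spectral sequence embeds $H^1(G,\Lambda^{\Gamma'_0}/\Lambda)$
in $H^2(\Gamma,\Gamma_0)$, where $\beta$ vanishes. Restriction to $T_\Sigma$
factors through $\Gamma'$, so the $\Sigma$-component of $\beta$ is zero. Hence
$\beta|_{Y^\circ}=0$.

\emph{Extension.} Let now $T$ be any connected variety \'etale over $Y$, and let
$T^\circ$ be the preimage of $Y^\circ$. We claim that $\bar\beta|_T=0$ implies
$\beta|_T=0$. Indeed, $\beta|_T$ then comes from some $\varphi\in H^1(T_0)$, and
over $T^\circ$ this $\varphi$ comes from some $\chi\in H^1(T^\circ)$. On a smooth
connected curve $\Gamma\to T$ meeting $T^\circ$, it comes from some
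$\chi_\Gamma\in H^1(\Gamma)$. By Proposition~\ref{curves}(a), $\chi_\Gamma$ agrees
with $\chi$ over $T^\circ$. By (c), $\chi$ extends to $T$, and then
$\chi|_\Gamma=\chi_\Gamma$. By (b) every closed point lifts to such a curve. So
$\varphi$ is the image of $\chi$, as claimed.

It remains to show that $\bar\beta=0$. Put $W=Y\setminus Y^\circ$. By \eqref{low}
the map $H^1(T,T_0)\to H^1(T^\circ,T^\circ_0)$ is onto, so $\beta|_T$ lifts
uniquely to relative cohomology with supports in $W$. For $T=Y$ the lift maps to
a class $b\in H^2_W(Y)$ above $\bar\beta$. By uniqueness, $b|_T=0$ whenever
$\beta|_T=0$. Now $\bar\beta$ vanishes \'etale locally, so by the claim $b$ does
too. Since $Y$ is normal, the local cohomology sheaves
$\underline H^q_W(\Lambda)$ vanish for $q\le1$. Hence
$H^2_W(Y)=H^0(Y,\underline H^2_W(\Lambda))$, and $b=0$.
\end{proof}

\subsection{Kato complexes}
Put $H_a(T)=H^a_c(T)^\vee$, a finite group. For a point $y$, let $H_a(y)$ be the
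colimit of $H_a$ over the dense open subsets of its closure. The following
statement combines Poincar\'e duality, its analogue at $p$ \cite{Mo}, and the
identification of the differentials in \cite{JSS}.

\begin{theorem}[cf.\ {\cite[\S2]{JS}}]\label{niveau}
In the niveau spectral sequence
$E^1_{a,b}=\bigoplus_{\dim y=a}H_{a+b}(y)\Rightarrow H_{a+b}(T)$ the rows $b<0$
vanish, and the row $b=0$ is the Kato complex of $T$ up to signs.
\end{theorem}

\begin{corollary}\label{kato}
We have $KH_a(Z)\cong H_a(\Delta_Z,\Lambda)$ for $a\le2$.
\end{corollary}

\begin{proof}
First let $Y$ be smooth, proper and connected. Theorem~\ref{niveau} gives
$KH_0(Y)=H_0(Y)=\Lambda$. It also identifies $KH_1(Y)^\vee$ with the kernel of
$H^1(Y)\to H^1(Y_0)$, which is zero.

Next take the colimit of the spectral sequences of $Y\setminus\Sigma$ over the
finite sets $\Sigma\subset Y_0$. This deletes the column $a=0$ and gives an exact
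sequence
\[
\bigoplus_{\Gamma}\varinjlim_\Sigma H_2(\Gamma\setminus\Sigma)\to
\varinjlim_\Sigma H_2(Y\setminus\Sigma)\to KH_2(Y)\to0,
\]
where $\Gamma$ runs over the integral closed curves. For proper $T$ the groups
$H^q(T,\Sigma)=H^q_c(T\setminus\Sigma)$ are finite, so
$H^2(T,T_0)=\varprojlim_\Sigma H^2_c(T\setminus\Sigma)$. Thus $KH_2(Y)^\vee$ is
the kernel of $H^2(Y,Y_0)\to\prod_\Gamma H^2(\Gamma,\Gamma_0)$. It vanishes by
Theorem~\ref{wiesend}.

Finally, let $Z^{[s]}$ be the disjoint union of the $s$-fold intersections of
components of $Z$. The Kato complexes of the $Z^{[s]}$ resolve that of $Z$, as
one checks at each point. We obtain the spectral sequence
$KH_b(Z^{[a+1]})\Rightarrow KH_{a+b}(Z)$ of \cite{JS}. Its rows $b=1,2$ vanish,
and its row $b=0$ is the chain complex of $\Delta_Z$.
\end{proof}

\section{Duality and class field theory}

As $Z$ is connected, Theorem~\ref{leray} and Corollary~\ref{kato} give a trace
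isomorphism
\[
\mathrm{tr}\colon H^{2d+1}_Z(X,\Lambda(d))\cong KH_0(Z)\cong\Lambda .
\]
We fix its sign so that, for a closed point $x$, the Gysin image of
$\chi\in H^1(k(x),\Lambda)$ has trace $\chi(\mathrm{Frob}_x)$.

\subsection{The $\ell$-primary part}
Here we need only ordinary \'etale duality. It follows from the biduality theorem
on $X$ \cite[XVII]{ILO}, proper base change, and Poincar\'e--Verdier duality on
$Z$.

\begin{theorem}\label{ldual}
For $n=\ell^m$, cup product and trace give a perfect pairing of finite groups
$H^1(U,\Lambda)\times H^{2d}_Z(X,j_!\Lambda(d))\to\Lambda$.
\end{theorem}

\subsection{The $p$-primary part}
Let $n=p^m$. The map $X\to\Spec A$ is smooth or a projective local complete
intersection, so its dualizing sheaf is
$\det\Omega^1_X\otimes(\det\Omega^1_A)^{-1}\cong\omega_1$. Duality for this map,
combined with local duality over $A$, reads as follows.

\begin{theorem}[\cite{Ha}]\label{serre}
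There is $\tau_0\in H^d_Z(X,\omega_1)^\vee$ which induces isomorphisms
$H^q(X,\mathcal L)\cong H^{d-q}_Z(X,\omega_1\otimes\mathcal L^{-1})^\vee$ for all
line bundles $\mathcal L$ and all $q$.
\end{theorem}

The two reductions below follow the methods of Ekedahl \cite{Ek} and Milne
\cite{Mi2}. Two-term complexes with modulus also appear in \cite{JSZ,GK}.

\begin{lemma}\label{witt}
Let $\tau\in H^d_Z(X,\omega_m)^\vee$ satisfy $\tau\sC=\tau$ and
$\tau\up^{m-1}\ne0$. Then $\tau$ induces isomorphisms
$H^q(X,W_m\cO(E))\cong H^{d-q}_Z(X,\omega_m(-E))^\vee$ for all $E$ and $q$.
\end{lemma}

\begin{proof}
Let $m=1$. By Theorem~\ref{serre}, $\tau=\tau_0(a\,\cdot)$ and
$\tau_0\sC=\tau_0(c\,\cdot)$ for some $a,c\in H^0(X,\cO)$. By \eqref{C}, the
equation $\tau\sC=\tau$ becomes $ca^p=a$. Since $a\ne0$ and $X$ is integral, $a$
is a unit. So Theorem~\ref{serre} holds with $\tau$ in place of $\tau_0$.

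For $m>1$, pair \eqref{W} with
$0\to W_{m-1}\cO(pE)\xrightarrow{\sV}W_m\cO(E)\to\cO(E)\to0$. We have
\[
\sV(a)\,\eta=\up\,\sC(a\,\sF\eta),\qquad
a\cdot\up^{m-1}\eta=\up^{m-1}(a_0\eta).
\]
So the outer terms are paired by $\tau\up$ and $\tau\up^{m-1}$. Both satisfy the
hypotheses, and we conclude by induction and the five lemma.
\end{proof}

\begin{theorem}\label{pdual}
There is a canonical isomorphism
$H^1(U,\Lambda)\cong\varinjlim_EH^d_Z(X,\nu_E)^\vee$, where $E$ runs over the
effective divisors with support $X\setminus U$. The transition maps are
injective.
\end{theorem}

\begin{proof}
By Lemma~\ref{cartier} for the zero divisor, we have a surjection
\[
\tau\colon H^d_Z(X,\omega_m)\to H^{d+1}_Z(X,\nu)\xrightarrow{\ \mathrm{tr}\ }\Z/p^m
\]
with $\tau\sC=\tau$. As $p^{m-1}\tau\neq0$, it satisfies the hypotheses of
Lemma~\ref{witt}. Consider the complexes
\[
\mathcal A_E=\big[W_m\cO(E)\xrightarrow{\sigma-1}W_m\cO(pE)\big],\qquad
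\cN_E\simeq\big[\omega_m(-pE)\xrightarrow{1-\sC}\omega_m(-E)\big]
\]
in degrees $0$ and $1$. Pair them into
$[\omega_m\xrightarrow{1-\sC}\omega_m]\simeq\nu$ by
$(a,\eta)\mapsto\sigma(a)\eta$ in total degree $0$, and by multiplication in total
degree $1$. This is a map of complexes, since \eqref{C} gives
\[
(1-\sC)(\sigma(a)\eta)=(\sigma a-a)\eta+a(1-\sC)\eta .
\]
Lemma~\ref{witt} and the five lemma yield
$H^1(X,\mathcal A_E)\cong H^d_Z(X,\cN_E)^\vee$. As $j$ is affine,
Artin--Schreier--Witt theory gives $\varinjlim\mathcal A_E\simeq Rj_*\Lambda$.
Hence $H^1(U,\Lambda)\cong\varinjlim H^d_Z(X,\cN_E)^\vee$.

Now let $\mathcal Q$ be a quotient of $\cN_E$ or of $\nu_E$ which vanishes in
codimension $<c$, where $c\ge1$. On $p$-primary torsion sheaves
$R^q\epsilon_*=0$ for $q\ge2$, so $R^1\epsilon_*$ is right exact.
Lemma~\ref{cartier} and the proof of Theorem~\ref{leray} then give
$R^1\epsilon_*\mathcal Q=0$. By the Nisnevich dimension bound,
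$H^q_Z(X,\mathcal Q)=0$ for $q>d-c$.

With $c=2$ and Corollary~\ref{F}(c) we get
$H^d_Z(X,\nu_{E'})\cong H^d_Z(X,\cN_E)$, which proves the first assertion. With
$c=1$ we see that $H^d_Z(X,\nu_{E_1})\to H^d_Z(X,\nu_E)$ is onto for $E_1\ge E$,
which proves the second.
\end{proof}

The case $c=1$ also shows that $H^d_Z(X,j_!\nu)\to H^d_Z(X,\nu_E)$ is onto. Our
pairing is thus determined by the cup product of $H^1(U,\Lambda)$ with
$H^d_Z(X,j_!\nu)$, and so it is the pairing used in \cite{KZ}.

\subsection{The reciprocity map}
\begin{definition}[\cite{JSZ,KZ}]
Let $\Fil_DH^1(U,\Lambda)$ be the image of $H^{2d}_Z(X,\Lambda(d)_D)^\vee$ in
$H^1(U,\Lambda)$ under Theorem~\ref{ldual} or~\ref{pdual}. It is the character
group of a discrete group, and carries the corresponding compact topology. Its
Pontryagin dual is $\pab(X,D)/n$. For $n=\ell^m$ this is $\pab(U)/n$. For
arbitrary $n$ take the product of the primary parts.
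\end{definition}

\begin{proof}[Proof of the Main Theorem]
Define $\rho$ as the composite
\[
C(X,D;Z)/n\cong H^d_Z(X_\nis,\cF)\to H^{2d}_Z(X,\Lambda(d)_D)\cong\pab(X,D)/n .
\]
The first isomorphism is Theorem~\ref{nis}, and the last comes from
Theorems~\ref{ldual} and~\ref{pdual}. Theorem~\ref{leray} and
Corollary~\ref{kato} give the exact sequence. If $Z$ is smooth, then $\Delta_Z$
is a point and $\rho$ is bijective.

In (i), the generator at a closed point $x\in U$ maps to the cycle class of $x$.
Its cup product with $\chi\in H^1(U,\Lambda)$ is the Gysin image of $\chi|_x$,
which has trace $\chi(\mathrm{Frob}_x)$.
\end{proof}

\begin{corollary}
Let $D$ run over the effective divisors with support $X\setminus U$, and let
${}^\wedge$ denote profinite completion. There is an exact sequence
\[
H_2(\Delta_Z,\Z/n)\to\varprojlim_D\big(C(X,D;Z)/n\big)^\wedge\to\pab(U)/n
\to H_1(\Delta_Z,\Z/n)\to0 .
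\]
The groups $C(X,D;Z)/n$ are finite if $p\nmid n$, and for all $n$ in (i). In (i)
we have $\varprojlim_{D,n}C(X,D)/n\cong\pab(U)$.
\end{corollary}

\begin{proof}
Apply $(-)^\vee$ to the Main Theorem, take the colimit using
$H^1(U,\Lambda)=\bigcup_D\Fil_D$, and dualize again. Finiteness follows from
Theorem~\ref{ldual} and, in (i), from the finiteness of $H^1(X,\mathcal A_E)$. In
(i) the closed points of $U$ generate $C(X,D)/n$ by Lemma~\ref{move}, so the maps
$\rho$ are compatible as $n$ varies.
\end{proof}

\begin{remark}
For $p\mid n$ the groups in (ii) and (iii) can be infinite. For example, on
$\mathbb P^1_{k[[t]]}$ with coordinate $x$, the Artin--Schreier classes of
$f(t)x$ with $f\in k[[t]]$ are distinct and lie in a single $\Fil_D$. The
completion in the corollary is then necessary, and the statements about finite and
profinite groups in \cite[\S3.2, \S4.4]{KZ} should be read accordingly.
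\end{remark}

\begin{remark}
For $p\nmid n$, equal characteristic was used only through the Gersten
resolutions. These also exist on smooth schemes over a discrete valuation ring of
mixed characteristic \cite{SS,GT}. So the same proof gives (iii) for $p\nmid n$
when $X$ is smooth and proper over any complete discrete valuation ring with
finite residue field. Beyond its main theorem, \cite[\S4.3]{KZ} states the
$\ell$-primary sequence for bad reduction in mixed characteristic. Our proof
covers that extension only where the Gersten resolutions are known.
\end{remark}

\end{document}
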